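\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[Functional inequalities for the planar polymer measure]{Spectral gap and logarithmic Sobolev inequality for the planar polymer measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Edwards' model of self-repelling planar Brownian motion satisfies the Poincar\'e inequality for the Malliavin gradient, at every coupling constant. Its stochastic quantization, known to be ergodic since 1999, therefore has a spectral gap. We also prove the logarithmic Sobolev inequality and Talagrand's inequality for the uniform norm.

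The interaction is unbounded and is not Malliavin differentiable. We handle it by pathwise bounds which are uniform over Cameron--Martin shifts, a virial identity, and an estimate of the maximal density of the polymer.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Notation}

Let $\Omega$ be the space of continuous paths $\omega\colon[0,1]\to\R^2$ with $\omega_0=0$, with the uniform norm and the Wiener measure $P$. Let $\HH$ be the Cameron--Martin space, with norm $|h|^2=\int_0^1|\dot h_t|^2dt$. Put $p_t(x):=(2\pi t)^{-1}e^{-|x|^2/2t}$. The mollified occupation density of a path $X$ during $I\subset[0,1]$ is
\[ \rho^\eps_I(X)\colon\ x\mapsto\int_Ip_\eps(x-X_t)\,dt .\]
Set
\[ \alpha_\eps(\omega):=\int_{\R^2}\rho_{[0,1]}^\eps(\omega)^2=\int_0^1\!\!\int_0^1p_{2\eps}(\omega_s-\omega_t)\,ds\,dt,\qquad \gamma_\eps:=\alpha_\eps-E_P[\alpha_\eps].\]
By Varadhan's theorem \cite{Var,LG}, $\gamma_\eps$ converges in $L^2(P)$ as $\eps\to0$, and the limit $\gamma$ satisfies $E_P[e^{-g\gamma}]<\infty$ for all $g>0$. The \emph{polymer measure} with coupling constant $g>0$ is
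\[ d\nu:=\frac{e^{-g\gamma}}{E_P[e^{-g\gamma}]}\,dP .\]
By Brownian scaling this covers polymers of any finite length.

A \emph{cylinder function} is a $C_b^\infty$ function of finitely many continuous linear functionals on $\Omega$. We write $Df\in\HH$ for its Malliavin gradient and $\|f'\|_*$ for the norm of its Fr\'echet derivative in the dual of $\Omega$. Thus $|Df|\le\|f'\|_*$. Further, $\Ent_Q(u):=E_Q[u\log(u/E_Q[u])]$, the relative entropy is denoted by $H(\cdot|\cdot)$, and $\mathcal W_2$ is the quadratic Wasserstein distance for the uniform norm.

\subsection{Main results}

\subsubsection{The spectral gap}\hfill\\
Albeverio, Hu, R\"ockner and Zhou \cite{AHRZ} showed that the form $\int|Df|^2d\nu$ is closable and irreducible. It thus defines an ergodic diffusion with invariant measure $\nu$, the stochastic quantization of the polymer. This left open whether the diffusion converges exponentially fast. It does, for every $g$.

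\begin{theorem}[Spectral gap]\label{thm:gap}
For every $g>0$ there is $C<\infty$ such that, for all cylinder functions $f$,
\[ \Var_\nu(f)\le C\int|Df|^2\,d\nu .\]
\end{theorem}

Equivalently, the semigroup $(T_t)$ of the form satisfies $\Var_\nu(T_tf)\le e^{-2t/C}\Var_\nu(f)$ for all $f\in L^2(\nu)$.

\subsubsection{Inequalities for the uniform norm}\hfill

\begin{theorem}[Log-Sobolev]\label{thm:lsi}
For every $g>0$ there is $C<\infty$ such that, for all cylinder functions $f$,
\[ \Ent_\nu(f^2)\le C\int\|f'\|_*^2\,d\nu .\]
\end{theorem}

Since $\|f'\|_*$ is at most the norm of the $L^2([0,1])$-gradient, the inequality also holds for that gradient, which is the one behind the Rouse dynamics of polymer physics.

\begin{corollary}[Talagrand's inequality]\label{cor:T2}
With the constant of Theorem \ref{thm:lsi}, $\mathcal W_2(m,\nu)^2\le CH(m|\nu)$ for all probability measures $m$ on $\Omega$.
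\end{corollary}

\subsubsection{Entropy and the Malliavin gradient}\hfill\\
For the Malliavin gradient we obtain every power of the logarithm below one.

\begin{theorem}\label{thm:theta}
For every $g>0$ and $\theta\in(0,1)$ there is $C<\infty$ such that, for all cylinder functions with $\int f^2d\nu=1$,
\[ \int f^2(\log_+f^2)^\theta\,d\nu\le C\int|Df|^2\,d\nu+C .\]
\end{theorem}

\begin{remark}
We do not decide whether $\theta=1$ is allowed. The constant in Theorem \ref{thm:gap} is not explicit, and the proofs do not cover the three-dimensional model.
\end{remark}

\subsection{Related literature}

The model goes back to Edwards \cite{Edw}; see \cite{AKLN} for its history and its relation to $\varphi^4$ theory. The construction of the dynamics in \cite{AHRZ} was extended to fractional Brownian motion in \cite{BFS,BFSS} and to dimension three in \cite{AKLN}. We know of no earlier Poincar\'e or logarithmic Sobolev inequality for $\nu$, even for small $g$.

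The classical perturbation theorems do not apply. That of Holley and Stroock needs a bounded potential. That of Aida and Shigekawa \cite{AS} needs exponential integrability of the squared gradient, whereas $\gamma$ has no square integrable gradient at all \cite{AHZ}. For the sine-Gordon and $\varphi^4$ fields, which also need renormalization, logarithmic Sobolev inequalities were proved through the Polchinski equation \cite{BB,BD,Radu}. There the interaction is local, while here all pairs of times interact.

We use several known ideas. Suprema of local times over classes of curves were studied, for linear Brownian motion, by Bass and Burdzy \cite{BaBu}. It\^o's formula is applied to intersection local times as in the Tanaka--Rosen formula \cite{Yor}. Our partition of unity is the IMS localization \cite{Sim}, and the passage from uniform integrability to a spectral gap follows Aida \cite{Aida} and R\"ockner and Wang \cite{RW}. Section \ref{sec:density} uses a cavity argument, as in spin glass theory, and the Gaussian entropy factorization in the form given by Caputo and Salez \cite{CS}. Standard facts on entropy and on Gaussian measures can be found in \cite{BGL,Bog}.

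\subsection{Organization of the paper}

Section \ref{sec:path} shows that on the Cameron--Martin $\sqrt S$-neighbourhood of a fixed compact set, $\gamma$ may be replaced by $\gamma_\eps$ with $\eps$ a power of $1/S$. Errors which are logarithmic in $\eps$ then become harmless. Section \ref{sec:main} deduces all results from two estimates for the mollified model. The first bounds the entropy by the Dirichlet form and the maximal density of the polymer (Section \ref{sec:entropy}). The second bounds the maximal density (Section \ref{sec:density}).

\section{Pathwise estimates}\label{sec:path}

We call a number \emph{dyadic} if it is an integer power of $2$.

\begin{proposition}\label{prop:path}
There are a compact set $G\subset\Omega$ with $P(G)\ge1/2$ and constants $C$ and $C_\beta$, $\beta\in(0,1)$, such that
\begin{align}
\|\rho_I^\eps(\omega+h+A)\|_\infty&\le C_\beta\,\eps^{-\beta}\Big(1+\int_I|\dot h_t|^2dt\Big),\label{eq:tube}\\
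|\gamma_\eps(\omega+h)-\gamma_{2\eps}(\omega+h)|&\le C\eps^{1/20}(1+|h|)^5\label{eq:uv}
\end{align}
for all $\omega\in G$, $h\in\HH$, dyadic $\eps\le1/2$, intervals $I\subset[0,1]$ and affine maps $A\colon[0,1]\to\R^2$.
\end{proposition}

It suffices to prove both bounds for almost every $\omega$, with constants depending on $\omega$. Indeed, the best constants are lower semicontinuous in $\omega$ and only $\beta=1/k$ matters. So they can all be bounded on one set of probability greater than $1/2$, and this set contains a suitable compact set.

\begin{proof}[Proof of \eqref{eq:tube}]
Replacing $\dot h$ by $1_I\dot h$ and changing $A$ by a constant, we may assume $I=[0,1]$. For dyadic $r\le1$ let $N_r(X)$ be the number of dyadic intervals of length $r^2$ on which $\min|X|\le r$. Define $N'_r(X)$ in the same way with the condition $\min|X|\le 2r$.

\emph{Step 1.} Fix $b\in(0,1/10)$. We claim that almost surely
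\begin{equation}\label{eq:lines}
\sup_AN'_r(\omega+A)\le Cr^{-5b}\quad\text{for all dyadic }r\le1 .
\end{equation}
We may assume that $r$ is small and that $|\omega_t-\omega_s|\le C|t-s|^{(1-b)/2}$. If $|\dot A|>r^{-1-b}$, any two times $s,t$ at which $|\omega+A|\le2r$ satisfy $r^{-1-b}|t-s|\le4r+C|t-s|^{(1-b)/2}$. Then $|t-s|\le Cr^2$ and $N_r'\le C$.

Otherwise, either $N'_r=0$ or $A$ is within distance $r$ of an element $A'$ of a deterministic family of at most $r^{-20}$ affine maps. On every counted interval we then have $|\omega+A'|\le r^{1-2b}$ throughout. Hence $r^2N_r'\le\Leb\{|\omega+A'|\le r^{1-2b}\}$. For $u\le1$, the Markov property and the bound $\sup_xP(|\omega_t-x|\le u)\le1\wedge (u^2/t)$ give
\[E_P\big[\Leb\{|\omega+A'|\le u\}^k\big]\le k!\,\big(Cu^2\log(2/u)\big)^k .\]
For large $k$, Markov's inequality and the Borel--Cantelli lemma yield \eqref{eq:lines}.

\emph{Step 2.} Let $X=\omega+h+A$ and let $r\le r'\le 1$ be dyadic. The set $\{|X|\le r\}$ is covered by $N_{r'}(X)$ dyadic intervals $K$ of length $r'^2$. The variation of $h$ on $K$ is at most $r'(\int_K|\dot h|^2)^{1/2}$. So $K$ splits into at most $2+(r'/r)^2\int_K|\dot h|^2$ pieces, on each of which $h$ stays within $r$ of a constant. Applying \eqref{eq:lines} to each piece,
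\[ N_r(X)\le Cr^{-5b}\big(N_{r'}(X)+(r'/r)^2|h|^2\big).\]
Pass from $1$ to $r$ in $k$ steps of ratio at most $2r^{-1/k}$. This gives $N_r(X)\le C_kr^{-5bk-2/k}(1+|h|^2)$. Choosing $k$ large and then $b$ small, we get
\[\Leb\{|X|\le r\}\le Cr^{2-2\beta}(1+|h|^2)\quad\text{for all }r>0.\]
As $A$ is arbitrary, the same holds for discs with any centre. Integration over the level sets of $p_\eps$ gives \eqref{eq:tube}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:uv}]
Take $\beta=1/100$. Each $\gamma_\eps$ is bounded, so we may assume that $\eps$ is small. Split $[0,1]$ into $n=\lceil\eps^{-4/5}\rceil$ intervals $I_i$ of length $\ell=1/n$, with left endpoints $t_i$. Put
\[ q:=p_{2\eps}-p_{4\eps},\qquad Q_{ij}(x):=\int_{I_i}\int_{I_j}q(\omega_s-\omega_t+x)\,dt\,ds .\]

\emph{Step 1: off-diagonal terms.} Let $i<j$, $R:=\|\rho^\eps_{I_i}(\omega)\|_\infty$ and $\psi(y):=\int_{2\eps}^{4\eps}\rho^u_{I_i}(\omega)(y-x)\,du$. Then $|\psi|\le2\eps R$, $|\nabla\psi|\le C\sqrt\eps R$, and by It\^o's formula
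\[ Q_{ij}(x)=-\frac12\int_{I_j}\Delta\psi(\omega_t)\,dt=\psi(\omega_{t_j})-\psi(\omega_{t_j+\ell})+\int_{I_j}\nabla\psi(\omega_t)\,d\omega_t .\]
Thus $P(|Q_{ij}(x)|>\eps^{-\beta}R\sqrt{\eps\ell})\le\exp(-c\eps^{-2\beta})$. The function $Q_{ij}$ is $C\eps^{-3/2}$-Lipschitz, and it is exponentially small for $|x|>1/\eps$ once $\|\omega\|_\infty\le1/(4\eps)$. A union bound over an $\eps^3$-net, together with \eqref{eq:tube}, shows that almost surely
\begin{equation}\label{eq:off}
\max_{i\ne j}\sup_x|Q_{ij}(x)|\le C\eps^{-2\beta}\sqrt{\eps\ell}.
\end{equation}

\emph{Step 2: diagonal terms.} By the Markov property, $\int_s^1|q|(\omega_t-\omega_s)\,dt$ has $L^2$-norm at most $C\log(1/\eps)$. So the independent variables $Q_{ii}(0)$ have $L^2$-norm at most $C\ell\log(1/\eps)$, and their sum has variance at most $C\ell\log^2(1/\eps)$. Moreover $|E_P[q(\omega_s-\omega_t)]|\le C\eps(\eps+|t-s|)^{-2}$, whence $\sum_{i\ne j}|E_P[Q_{ij}(0)]|\le C\eps\ell^{-1}\log(1/\eps)$. By Chebyshev's inequality and Borel--Cantelli, almost surely
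\begin{equation}\label{eq:diag}
\Big|\sum_iQ_{ii}(0)-E_P[\alpha_\eps-\alpha_{2\eps}]\Big|\le C\eps^{1/10}.
\end{equation}

\emph{Step 3: freezing the shift.} Let $X=\omega+h$, and let $\bar X_t:=\omega_t+h_{t_i}$ for $t\in I_i$. On $I_i$ we have $|X-\bar X|\le a_i\sqrt\ell$, where $a_i^2:=\int_{I_i}|\dot h|^2$. Both paths stay there within $\delta:=C\eps^{-\beta}\sqrt\ell\,(1+|h|)$ of $X_{t_i}$.

Call $(i,j)$ \emph{close} if $|X_{t_i}-X_{t_j}|\le3\delta$. Since $\delta^2\ge\eps^{4/5}$, the other pairs contribute $O(\eps)$ to both $\iint q(X_s-X_t)$ and $\iint q(\bar X_s-\bar X_t)$. By \eqref{eq:tube} at a dyadic scale comparable to $\delta^2\wedge1$, each $i$ belongs to at most $B:=C\eps^{-3\beta}(1+|h|)^4$ close pairs. Replacing $X$ by $\bar X$ on the close pairs therefore costs at most
\[ 2B\ell^{5/2}\|\nabla q\|_\infty\sum_ia_i\le CB\ell^2\eps^{-3/2}|h|\le CB\eps^{1/10}|h| .\]
After this replacement, the pair $(i,j)$ contributes $Q_{ij}(h_{t_i}-h_{t_j})$. By \eqref{eq:off}, the close pairs with $i\ne j$ add up to at most $CnB\eps^{-2\beta}\sqrt{\eps\ell}\le CB\eps^{1/10-2\beta}$. Together with \eqref{eq:diag} this proves \eqref{eq:uv}.
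\end{proof}

\section{The proofs of the main results}\label{sec:main}

Let $d(\omega):=\inf\{|h|:\omega-h\in G\}$ and $G_S:=\{d^2\le S\}$. The set $G_S=G+\{|h|^2\le S\}$ is compact. Borell's inequality and $d\nu/dP\in L^2(P)$ give
\begin{equation}\label{eq:borell}
P(d>r)\le e^{-r^2/2},\qquad\nu(d>r)\le Ce^{-r^2/4}.
\end{equation}
A Borel function is \emph{$\HH$-Lipschitz} if $|f(\omega+h)-f(\omega)|\le C|h|$ for all $\omega$ and $h$. Bounded $\HH$-Lipschitz functions are Malliavin differentiable, and $|D\chi(d)|\le\|\chi'\|_\infty$ for compactly supported Lipschitz $\chi$.

\subsection{The mollified model}

Fix $a\in(0,1/100)$. From now on $S$ is larger than a constant depending on $a$ and $g$, and $C$ depends only on $g$ unless stated otherwise. Choose dyadic numbers
\[ \eps\in(S^{-60}/2,\,S^{-60}],\qquad N\in[S^{1+a},\,2S^{1+a}),\qquad\text{and put }L:=\log(1/\eps).\]
Write $\rho_I=\rho_I^\eps(\omega)$, $\rho=\rho_{[0,1]}$ and $\Lambda:=\|\rho\|_\infty$. By Proposition \ref{prop:path}, on $G_S$ we have $\Lambda\le N$ and, almost surely, $|\gamma-\gamma_\eps|\le1$. Define
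\[ F(u):=\int_0^u2g\,(s\wedge N)\,ds,\qquad V:=\int_{\R^2}F(\rho),\qquad d\mu:=e^{-V}dP .\]
Then $V=g\alpha_\eps$ on $G_S$. With $c_S:=\exp(gE_P[\alpha_\eps])\ge1$, it follows that
\begin{equation}\label{eq:compare}
C^{-1}c_S\le d\nu/d\mu\le Cc_S\quad\text{on }G_S .
\end{equation}

Call $f$ \emph{admissible} if it is bounded, $\HH$-Lipschitz, zero outside $G_S$, and $m:=f^2\mu$ is a probability measure. We need the seminorm
\[ |Df|_S:=\sup\{\langle Df,h\rangle_\HH:\ |h|\le1,\ \|h\|_\infty\le S^{-1/4}\}.\]
It is at most $|Df|$, and for cylinder functions it is at most $S^{-1/4}\|f'\|_*$. The next two estimates are proved in Sections \ref{sec:entropy} and \ref{sec:density}.

\begin{proposition}\label{prop:entropy}
For admissible $f$,
\[ \int f^2\log f^2\,d\mu\le C\int|Df|^2d\mu+CL^2\big(E_m[\Lambda]+S^{2/3}\big).\]
\end{proposition}

\begin{proposition}\label{prop:density}
For admissible $f$,
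\[ E_m[\Lambda]\le CL^6S^{6a}\int|Df|_S^2\,d\mu+CS^{1-2a}.\]
\end{proposition}

Let $f$ be bounded, $\HH$-Lipschitz and zero outside $G_S$, with $\int f^2d\nu=1$. By \eqref{eq:compare}, the admissible function $\tilde f=f/\|f\|_{L^2(\mu)}$ satisfies $f^2\le C\tilde f^2$. Also $f^2\nu$ and $\tilde f^2\mu$ agree up to a factor $C$, and likewise for the gradients. As $\mu(\Omega)\le1$, replacing $\log$ by $\log_+$ costs at most $1$. The two propositions therefore give
\begin{equation}\label{eq:local}
\int f^2\log_+f^2\,d\nu\le C\int\big(|Df|^2+S^{7a}|Df|_S^2\big)\,d\nu+CS^{1-a}.
\end{equation}

\subsection{Removing the localization}

In this subsection constants may also depend on $a$. Fix a large $k_0$. Choose $\chi_k\colon[0,\infty)\to[0,1]$, $k\ge k_0$, with $\sum_k\chi_k^2=1$ and $|\chi_k'|\le C2^{-k}$, such that $\chi_k=0$ on $[2^{k+1},\infty)$ and, for $k>k_0$, also on $[0,2^{k-1}]$. For a cylinder function with $\int f^2d\nu=1$, put
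\[ f_k:=\chi_k(d)f,\quad S_k:=4^{k+1},\quad w_k:=\int f_k^2\,d\nu,\quad E_k:=\int f_k^2\log_+\frac{f_k^2}{w_k}\,d\nu .\]
For $k>k_0$, Jensen's inequality and \eqref{eq:borell} give $E_k\ge-w_k\log\nu(f_k\ne0)\ge w_kS_k/100$. So the last term in \eqref{eq:local}, applied to $f_k/\sqrt{w_k}$ with $S=S_k$, can be absorbed:
\begin{equation}\label{eq:shell}
E_k+S_kw_k\le C\int\big(|Df_k|^2+S_k^{7a}|Df_k|^2_{S_k}\big)\,d\nu+C1_{\{k=k_0\}} .
\end{equation}
At most two of the $\chi_k$ are nonzero at any point, and $w_k\le1$. Hence, for $\theta\in(0,1]$,
\begin{equation}\label{eq:glue}
\begin{gathered}
\int f^2(\log_+f^2)^\theta d\nu\le\sum_k\int f_k^2\Big(\log_+\frac{f_k^2}{w_k}\Big)^\theta d\nu+C,\\
\sum_k\int|Df_k|^2d\nu\le2\int|Df|^2d\nu+C .
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:theta}]
Take $7a\le1-\theta$. Then $x^\theta\le S_k^{-7a}(x+S_k)$ for all $x\ge0$. By \eqref{eq:shell}, the $k$-th term in the first line of \eqref{eq:glue} is at most $C\int|Df_k|^2d\nu+C1_{\{k=k_0\}}$. Now sum over $k$.
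\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
If the theorem fails, there are cylinder functions with $\int f_n\,d\nu=0$, $\int f_n^2\,d\nu=1$ and $\int|Df_n|^2d\nu\to0$. By Theorem \ref{thm:theta}, the $f_n^2$ are uniformly integrable.

Put $u_n:=\arctan f_n$. Let $\chi$ be a smooth cutoff which equals $1$ on $[0,R]$ and $0$ on $[R+1,\infty)$. The Gaussian Poincar\'e inequality, applied to $\chi(d)u_n$, gives
\[ \Var_P(u_n)\le4\int_{\{d\le R+1\}}|Df_n|^2dP+CP(d>R).\]
On $\{d\le R+1\}$ the density $dP/d\nu$ is bounded. Letting $n\to\infty$ and then $R\to\infty$, we get $\Var_P(u_n)\to0$. Since $\nu\ll P$ and the $f_n$ are tight under $\nu$, it follows that $f_n(\omega)-f_n(\omega')\to0$ in $\nu\otimes\nu$-probability. Uniform integrability gives $\Var_\nu(f_n)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lsi}]
We have $|Df_k|_{S_k}\le S_k^{-1/4}\|f'\|_*+CS_k^{-1/2}|f|$ and $7a<1/2$. Sum \eqref{eq:shell} over $k$ and use \eqref{eq:glue} with $\theta=1$. By homogeneity,
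\[ \Ent_\nu(f^2)\le C\int\|f'\|_*^2\,d\nu+C\int f^2d\nu\]
for all cylinder functions. Apply this to $\bar f:=f-E_\nu[f]$. Rothaus' lemma, $\Ent_\nu(f^2)\le\Ent_\nu(\bar f^2)+2\Var_\nu(f)$, and Theorem \ref{thm:gap} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:T2}]
Let $m_n,\nu_n$ be the images of $m,\nu$ under linear interpolation at mesh $2^{-n}$. This map is a linear contraction of $\Omega$ onto a finite-dimensional subspace. So $\nu_n$ satisfies the inequality of Theorem \ref{thm:lsi} there, with the same constant. As $\nu_n$ has a Lebesgue density, the inequality extends to bounded locally Lipschitz functions.

On a Polish space with compact closed balls, such an inequality implies $\mathcal W_2^2\le CH$ with the same $C$; this is the Otto--Villani theorem in the form \cite[Theorem 1.7]{GRS}. Thus $\mathcal W_2(m_n,\nu_n)^2\le CH(m_n|\nu_n)\le CH(m|\nu)$. Let $n\to\infty$ and use the weak lower semicontinuity of $\mathcal W_2$.
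\end{proof}

\section{The proof of Proposition \ref{prop:entropy}}\label{sec:entropy}

We use Gross' inequality $\Ent(f^2)\le2E[|Df|^2]$ for Gaussian measures \cite{Gross} and the entropy inequality $E_m[Y]\le H(m|Q)+\log E_Q[e^Y]$. Recall also that $\Ent_Q(u)=\inf_{t>0}E_Q[\Phi(u,t)]$, where
\[\Phi(u,t):=u\log(u/t)-u+t\ge(\sqrt u-\sqrt t)^2 .\]
In particular $Q'\le cQ$ implies $\Ent_{Q'}\le c\Ent_Q$, which is the Holley--Stroock lemma. For $v\ge0$ we have $\Phi(ue^{-v},t)\le\Phi(u,t)+vt$, and always $t\le2u+2\Phi(u,t)$. Taking $t=E[u]$ gives
\begin{align}
\Ent(ue^{-v})&\le\Ent(u)+E[u]\,E[v] &&\text{if }v\ge0,\label{eq:ent1}\\
\Ent(ue^{-v})&\le3\Ent(u)+2E[uv] &&\text{if }0\le v\le1.\label{eq:ent2}
\end{align}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Write $\omega=\sum_J\xi_Je_J$ for the L\'evy--Ciesielski expansion. Here $J$ runs over the dyadic subintervals of $[0,1]$, and $e_J$ is the tent function on $J$ of height $\sqrt{|J|}/2$. There is one more index $*$, with $e_*(t)=t$ and $|*|:=1$. The $\xi_J$ are independent standard Gaussian vectors in $\R^2$.

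Let $\langle\cdot\rangle$, $\Ent_J$ and $\partial$ denote the Gaussian average, the entropy and the gradient in $\xi=\xi_J$, all other coordinates being fixed. Put $\phi:=fe^{-V/2}$, so that $m=\phi^2P$, and
\[ w_J:=\langle\phi^2\rangle,\qquad\I_J:=\langle|\partial f|^2e^{-V}\rangle,\qquad T_J:=\langle\phi^2\,\xi\cdot\partial V\rangle .\]
Then $\sum_JE_P[\I_J]=\int|Df|^2d\mu$, and
\begin{equation}\label{eq:gradV}
|\partial V|\le CN\eps^{-1/2}|J|^{3/2}\le\eps^{-1}|J|^{3/2}.
\end{equation}

\emph{Step 1: the virial identity.} The sum $\sum_J\xi_J\cdot\partial_JV$, taken generation by generation, is the derivative of $V(s\omega)$ at $s=1$. Its partial sums are uniformly bounded on $G_S$. The corresponding derivative of $\rho(x)$ is
\[-x\cdot\nabla\rho(x)-\int_0^1\frac{|x-\omega_t|^2}{\eps}\,p_\eps(x-\omega_t)\,dt .\]
Multiply by $F'(\rho(x))\in[0,2g\Lambda]$ and integrate in $x$. This gives $\sum_J\xi_J\cdot\partial_JV\ge2V-4g\Lambda$, and so $\sum_JE_P[T_J]\ge-4gE_m[\Lambda]$. By tensorization of entropy and $V\le g\Lambda$,
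\begin{equation}\label{eq:tensor}
\begin{split}
\int f^2\log f^2d\mu&=\Ent_P(\phi^2)+E_m[V]\\
&\le\sum_JE_P\big[\Ent_J(\phi^2)+4T_J\big]+17gE_m[\Lambda].
\end{split}
\end{equation}
We now bound the summands. For any $c$ not depending on $\xi$, integration by parts gives
\begin{equation}\label{eq:ibp}
T_J=\big\langle(e^{-V}-c)\big(2f\,\xi\cdot\partial f+(2-|\xi|^2)f^2\big)\big\rangle .
\end{equation}

\emph{Step 2: a bound for every coordinate.} With $c=0$ we get
\[T_J\le2\I_J+2w_J-\tfrac12\langle|\xi|^2\phi^2\rangle .\]
By homogeneity assume $w_J=1$, and let $\psi:=(2\pi)^{-1/2}e^{-|\xi|^2/4}\phi$. The Euclidean form of Gross' inequality in $\R^2$ gives $\int\psi^2\log\psi^2\le\log\int|\nabla\psi|^2$. By \eqref{eq:gradV},
\begin{align*}
\Ent_J(\phi^2)&\le\log\big(3\I_J+\eps^{-2}+\langle|\xi|^2\phi^2\rangle\big)+\log(2\pi)+\tfrac12\langle|\xi|^2\phi^2\rangle\\
&\le3\I_J+CL+2\langle|\xi|^2\phi^2\rangle .
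\end{align*}
The second moments cancel in the sum:
\begin{equation}\label{eq:wild}
\Ent_J(\phi^2)+4T_J\le C\I_J+CLw_J .
\end{equation}

\emph{Step 3: tame coordinates.} For an interval $J$ put $V_J:=V-\int F(\rho_{J^c})$. Then $0\le V_J\le2g|J|(\Lambda\wedge N)$, and $V-V_J$ does not depend on $\xi_J$. Call $J$ \emph{tame} if $V_J\le1$ for every value of $\xi_J$. This is a condition on the other coordinates. The index $*$ is never tame.

Let $J$ be tame and $c:=e^{V_J-V}$. Then $0\le c-e^{-V}\le2V_Je^{-V}$, and $\Ent_J(cf^2)\le C\I_J$ by Gross' inequality. So \eqref{eq:ent2} and \eqref{eq:ibp} give
\[ \Ent_J(\phi^2)\le C\I_J+C\langle V_J\phi^2\rangle,\qquad T_J\le2\I_J+4\langle V_J|\xi|^2\phi^2\rangle .\]
For $u\ge0$ we have $\langle\exp((|\xi|^2-u)_+/4)\rangle=1+e^{-u/2}$. The entropy inequality, applied to $cf^2$, thus yields
\begin{equation}\label{eq:xi}
\langle(|\xi|^2-u)_+\phi^2\rangle\le C\I_J+Ce^{-u/2}w_J .
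\end{equation}
Taking $u=8L$, we obtain
\begin{equation}\label{eq:tame}
\Ent_J(\phi^2)+4T_J\le C\I_J+CL|J|\langle\Lambda\phi^2\rangle+C\eps^4w_J .
\end{equation}
Intervals with $|J|\le\eps^2$ are always tame. For them we use instead Gross' inequality for $\phi$, together with \eqref{eq:gradV} and \eqref{eq:xi} for $u=0$:
\begin{equation}\label{eq:tiny}
\Ent_J(\phi^2)+4|T_J|\le C\I_J+C\eps^{-1}|J|^{3/2}w_J .
\end{equation}

\emph{Step 4: counting.} Consider a point $\omega'+h$ of $G_S$, with $\omega'\in G$ and $|h|^2\le S$. Changing $\xi_J$ adds an affine map on each half of $J$. By \eqref{eq:tube}, for every value of $\xi_J$,
\[ V_J\le2g|J|\big(\|\rho_{J^c}\|_\infty+\|\rho_J\|_\infty\big)\le2g|J|\Big(\Lambda(\omega'+h)+S^a+S^a\int_J|\dot h|^2\Big).\]
If $J$ is not tame, one of the three terms on the right exceeds $1/3$. For the first two terms this happens for at most $C\Lambda+CS^a$ intervals. For the third it happens for at most $2^j\wedge CS^{1+a}2^{-j}$ intervals of length $2^{-j}$. Hence at most $C(\Lambda+S^{2/3})$ indices are not tame.

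In \eqref{eq:tensor}, use \eqref{eq:wild} for these indices, \eqref{eq:tiny} for $|J|\le\eps^2$, and \eqref{eq:tame} for the rest. The last group lies in $O(L)$ generations and has at most $2\eps^{-2}$ members. Since $E_P[w_J1_{\{J\text{ not tame}\}}]=m(J\text{ not tame})$, the proposition follows.
\end{proof}

\section{The proof of Proposition \ref{prop:density}}\label{sec:density}

When $\Lambda\approx\lambda$ we resample blocks of length of order $M/\lambda$. In equilibrium each block contributes $O(\sqrt M)$ to the density at a given point. The $\lambda/M$ blocks therefore cannot sustain the density $\lambda$ if $M$ is large.

The dyadic number $M\ge2$ is fixed at the end and depends only on $g$. Until then $C$ may depend on $M$, whereas $C_g$ depends only on $g$.

\subsection{Blocks}

To avoid boundary cases, write $\omega_t=W_t-W_0$, where $W$ is a Brownian motion on $[-1,2]$. We regard $P$, $\mu$, $m$ and $f$ as defined on the paths $W$. We also redefine $\rho_J(x):=\int_{J\cap[0,1]}p_\eps(x-W_t)\,dt$. This translates $\rho$ and changes neither $V$ nor $\Lambda$.

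For an interval $J\subset(-1,2)$, let $P_J$ and $m_J$ be the conditional laws given the path outside $J$. Thus $P_J$ is the law of a Brownian bridge. Let $D_J$ be the gradient along Cameron--Martin directions vanishing outside $J$. For non-overlapping intervals of length at most $S^{-1/2}$, a unit vector in the span of these directions has uniform norm at most $S^{-1/4}/2$. Hence
\begin{equation}\label{eq:blocksum}
\sum_J|D_Jf|^2\le|Df|_S^2 .
\end{equation}

For $s<t$ in the first half of $J$, the $P_J$-expectation of $p_\eps(x-W_t)$ given the path up to time $s$ is at most $C/(\eps+t-s)$. The second half is treated by time reversal. So for $|J|\le1$ and $k\ge1$, whatever the endpoints of the bridge,
\begin{equation}\label{eq:moments}
\sup_xE_{P_J}[\rho_J(x)^k]\le k!\,(CL)^k,\qquad E_{P_J}\Big[\int\rho_J^k\Big]\le k!\,(CL)^k|J| .
\end{equation}
Since $\rho_J$ is $\eps^{-3/2}$-Lipschitz, we also have
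\begin{equation}\label{eq:peak}
\int\rho_J^k\ge\eps^3\big(\|\rho_J\|_\infty/2\big)^k\quad\text{whenever }\|\rho_J\|_\infty\ge2 .
\end{equation}

Fix a dyadic $\lambda\in[S^{1-2a},N]$. Split $[0,1]$ into $\lambda/M$ intervals $I$ of length $M/\lambda$. To each $I$ attach the concentric interval $J$ of triple length, and put
\[ A_J:=\{\|\rho_{J^c}\|_\infty\le2\lambda\},\qquad B_J:=A_J\cap\{\|\rho_{J^c}\|_\infty\ge\lambda/2\}.\]
In the next two lemmas the path outside $J$ is fixed and belongs to $A_J$. The potential $U:=F'(\rho_{J^c})$ then satisfies $0\le U\le4g\lambda$ and $\int U\le2g$. Let $Q_J$ be the probability measure proportional to $\exp(-\int U\rho_J)\,P_J$. As $0\le\int U\rho_J\le12gM$,
\begin{equation}\label{eq:QP}
C^{-1}P_J\le Q_J\le CP_J .
\end{equation}

\begin{lemma}\label{lem:block}
Let $\I_J:=E_{P_J}[|D_Jf|^2e^{-V}]/E_{P_J}[f^2e^{-V}]$. Then
\[H(m_J|Q_J)\le CS^{6a}\I_J+S^{-1/2}.\]
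\end{lemma}

\begin{proof}
Split $J$ into $n=3MN/\lambda\le CS^{3a}$ cells of length $1/N$. Let $X_1,\dots,X_{n-1}$ be the values of $W$ at the interior grid points, and let $K_i$ be the union of the two cells adjacent to the $i$-th point. We claim that for bounded $u\ge0$,
\begin{equation}\label{eq:factor}
\Ent_{P_J}(u)\le Cn^2\sum_iE_{P_J}\big[\Ent_{P_{K_i}}(u)\big].
\end{equation}

With $\bar u:=E_{P_J}[u|X]$, the left side equals $\Ent(\bar u)+E[\Ent(u|X)]$. Given $X$ the cells are independent, so tensorization bounds the second term by twice the sum in \eqref{eq:factor}.

For the first term we use \cite[Theorem 3]{CS}. It states that a centred Gaussian vector with covariance $(\mathrm{Id}-\Pi)^{-1}$, where $\Pi$ is symmetric, irreducible and substochastic, satisfies
\[\delta\Ent(\bar u)\le\sum_iE\big[\Ent(\bar u\,|\,X_j,\ j\ne i)\big],\]
where $\delta$ is the least eigenvalue of $\mathrm{Id}-\Pi$. After centring and scaling, the two independent components of $X$ are of this form. Here $\Pi$ is the simple random walk killed at $0$ and $n$, so $\delta=1-\cos(\pi/n)$. By tensorization the inequality holds for the planar vectors $X_i$ too. Finally, the $P_J$-law of $X_i$ given the path outside $K_i$ depends only on the two neighbouring grid values. By convexity of relative entropy and data processing, the $i$-th summand is at most $E[\Ent_{P_{K_i}}(u)]$. This proves \eqref{eq:factor}.

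Now take $u=dm_J/dQ_J=cf^2e^{-R}$, where $c$ is a constant and
\[ R:=\int\big(F(\rho)-F(\rho_{J^c})-U\rho_J\big).\]
For $K=K_i$ put $R_K:=\int(F(\rho)-F(\rho_{K^c})-U\rho_K)$. Then $R-R_K$ does not depend on the path inside $K$. Since $F$ is convex,
\[ 0\le R_K\le2g\int(\rho_J\wedge N)\rho_K\le4g .\]
Writing $\rho_J=\rho_{J\setminus K}+\rho_K$ and using \eqref{eq:moments}, we get $E_{P_K}[R_K]\le CL^2|J|$. So \eqref{eq:ent1} with $v=R_K$, and Gross' inequality for $P_K$, give
\[ \Ent_{P_K}(u)\le CE_{P_K}\big[c|D_Kf|^2e^{-R}\big]+CL^2|J|\,E_{P_K}[u].\]
Insert this in \eqref{eq:factor}, and use $\sum_i|D_{K_i}f|^2\le2|D_Jf|^2$ and \eqref{eq:QP}. The result is
\[H(m_J|Q_J)=\Ent_{Q_J}(u)\le Cn^2\I_J+Cn^3L^2|J| .\]
The last term is at most $CL^2S^{11a-1}\le S^{-1/2}$.
\end{proof}

\begin{lemma}\label{lem:mean}
We have $\sup_xE_{Q_J}[\rho_I(x)]\le C_g\sqrt M$.
\end{lemma}

\begin{proof}
Put $\sigma:=1/\lambda$ and $Z_t:=(W_{t-\sigma}+W_{t+\sigma})/2$ for $t\in I$. Given the path outside $(t-\sigma,t+\sigma)$, the law $Q_J$ is at most $e^{8g}$ times the law of a bridge. Hence
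\[ E_{Q_J}[\rho_I(x)]\le e^{8g}E_{Q_J}[Y],\qquad Y:=\int_Ip_{\eps+\sigma/2}(x-Z_t)\,dt .\]
Let $s\le t$ be in $I$, and condition $P_J$ on the path up to time $s+\sigma$. If $t-s\ge3\sigma$, then $Z_t$ is Gaussian with variance at least $(t-s)/36$ in each coordinate. So in all cases the conditional mean of $p_{\eps+\sigma/2}(x-Z_t)$ is at most $C_g/(\sigma+t-s)$. It follows that $E_{P_J}[Y^k]\le k!\,(C_g\log M)^k$.

The bounds on $U$ and $\int U$ give
\[E_{P_J}[(U*p_\eps)(W_t)]\le C_g\min\big(\lambda,\ 1/\mathrm{dist}(t,\partial J)\big).\]
Thus $E_{P_J}[\int U\rho_J]\le C_g\log M$, and Jensen's inequality yields $dQ_J/dP_J\le M^{C_g}$. For $k$ large, depending only on $g$,
\[ E_{Q_J}[Y]\le\big(M^{C_g}E_{P_J}[Y^k]\big)^{1/k}\le C_gM^{1/4}\log M .\qedhere\]
\end{proof}

\subsection{The cavity argument}

We locate the maximum of $\rho$ by weights which hardly depend on any single block. Let $r:=\lceil L\rceil$ and
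\[ \Gamma_J:=\frac{\int\rho_{J^c}^{\,r}\,\rho_I}{\int\rho_{J^c}^{\,r}},\qquad Y_J:=\|\rho_J\|_\infty1_{\{\|\rho_J\|_\infty>\lambda/L^2\}} .\]

\begin{lemma}\label{lem:cavity}
If $\lambda\le\Lambda<2\lambda$, then $\lambda/200\le\sum_J\big(1_{B_J}\Gamma_J+1_{A_J}L^2Y_J\big)$.
\end{lemma}

\begin{proof}
All the events $A_J$ occur, so the claim is clear if some $Y_J$ is positive. Otherwise $\|\rho_J\|_\infty\le\lambda/L^2$ for all $J$, and all the $B_J$ occur. Since $\int\rho=1$, H\"older's inequality and \eqref{eq:peak} give
\[ \frac{\int\rho^{r+1}}{\int\rho^r}\ge\Big(\int\rho^{r+1}\Big)^{1/r}\ge\frac{e^{-3}\lambda}2\ge\frac\lambda{50}.\]
The set $\{\rho<\lambda/100\}$ contributes at most $\lambda/100$ to the left side. On its complement $\rho_{J^c}\ge(1-100/L^2)\rho$, and so $\rho^r\le2\rho_{J^c}^{\,r}$. Using $\rho=\sum_I\rho_I$ and $\int\rho^r\ge\int\rho_{J^c}^{\,r}$, we get $\lambda/100\le2\sum_J\Gamma_J$.
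\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:density}]
Fix the path outside $J$ in $A_J$, and let $t:=L^{-3}$. The variable $\Gamma_J$ is an average of the $\rho_I(x)$ with fixed weights. By \eqref{eq:moments}, \eqref{eq:QP} and Lemma \ref{lem:mean},
\[ E_{Q_J}[e^{t\Gamma_J}]\le1+tC_g\sqrt M+Ct^2L^2\le1+t\,(C_g\sqrt M+1).\]
By \eqref{eq:moments} and \eqref{eq:peak}, $E_{P_J}[\exp(\|\rho_J\|_\infty/(CL))]\le C\eps^{-3}$. As $\lambda\ge\sqrt S$, this implies $E_{Q_J}[e^{tY_J}]\le1+1/S$. The entropy inequality and Lemma \ref{lem:block} now give
\[ E_{m_J}\big[1_{B_J}\Gamma_J+L^2Y_J\big]\le1_{B_J}C_g\sqrt M+CL^5\big(S^{6a}\I_J+S^{-1/2}\big).\]

Integrate over $A_J$ with respect to $m$ and sum over the $\lambda/M$ blocks. We have $B_J\subset\{\Lambda\ge\lambda/2\}$ and $E_m[\I_J]\le\int|D_Jf|^2d\mu$. The blocks form three families to which \eqref{eq:blocksum} applies. By Lemma \ref{lem:cavity},
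\[ \frac\lambda{200}\,m(\lambda\le\Lambda<2\lambda)\le\frac{C_g\lambda}{\sqrt M}\,m\Big(\Lambda\ge\frac\lambda2\Big)+CL^5\Big(S^{6a}\int|Df|_S^2\,d\mu+S^{1/2+a}\Big).\]
Sum over the dyadic $\lambda\in[S^{1-2a},N]$, of which there are at most $L$. Since $\Lambda\le N$ holds $m$-almost surely,
\[ \frac{E_m[\Lambda]-2S^{1-2a}}{400}\le\frac{4C_g}{\sqrt M}\,E_m[\Lambda]+CL^6\Big(S^{6a}\int|Df|_S^2\,d\mu+S^{1/2+a}\Big).\]
Choose $M$ so that $4C_g/\sqrt M\le1/800$. The first term on the right is then absorbed, and the proposition follows.
\end{proof}

\end{document}
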